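\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfG}{\mathbf G}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\dlie}[1]{\check{\mathfrak{#1}}}
\newcommand{\dG}{\check G}
\newcommand{\dH}{\check H}
\newcommand{\dK}{\check K}
\newcommand{\dL}{\check L}
\newcommand{\dM}{\check M}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
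\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[The Arthur--Kottwitz formula for non-Hermitian spaces]{Fine representations and\\ the Arthur--Kottwitz formula for\\ non-Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arthur and Kottwitz expressed the cohomology of an Adams--Johnson packet of a group of Hermitian type through a minuscule representation of the dual group. This paper solves the corresponding problem for every symmetric space of non-compact type. The minuscule representation is replaced by a fine representation of the centralizer of complex conjugation in the dual group. Together with an explicit exterior algebra, this one representation computes the cohomology of all packets, including the grading, the action of the centralizer of the parameter and the cup product with characteristic classes. As applications we realize the cohomology of compact symmetric spaces on the dual side, and we obtain Kottwitz's formula for the Betti cohomology of non-Hermitian compact arithmetic quotients whenever Arthur's multiplicity formula is available.
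\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

A guiding expectation in the theory of automorphic forms is that the cohomology of an arithmetic manifold can be read off from the dual group. Let $G$ be a simply connected semisimple group over $\RR$, with symmetric space $X$, and let $V$ be an irreducible algebraic representation of $G$. For a cocompact lattice $\Gamma\subseteq G(\RR)$, Matsushima's formula reads
\begin{equation}\label{eq:matsushima}
H^\bullet(\Gamma;V^\vee)=\bigoplus_\pi H^\bullet(\lie g,K;\pi\otimes V^\vee)^{\oplus m(\pi,\Gamma)}.
\end{equation}
The unitary representations $\pi$ which contribute were classified by Vogan and Zuckerman \cite{VZ}. Adams and Johnson \cite{AJ} arranged them in packets $\Pi_\psi$, indexed by Arthur parameters $\psi\colon W_\RR\times\SL_2(\CC)\to{}^LG$. Each $\pi\in\Pi_\psi$ carries a character $\chi_\pi$ of the centralizer $S_\psi$, and for congruence groups Arthur's conjectures express the multiplicities in \eqref{eq:matsushima} through these characters. The object which remains to be described on the dual side is therefore the graded $S_\psi$-module
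\begin{equation}\label{eq:packetcohomology}
H^\bullet(\psi):=\bigoplus_{\pi\in\Pi_\psi}\chi_\pi\otimes H^\bullet(\lie g,K;\pi\otimes V^\vee).
\end{equation}

If $X$ is Hermitian, its complex structure determines a minuscule representation $r_\mu$ of the dual group. Arthur \cite[Proposition 9.1]{Arthur} and Kottwitz \cite[\S\S9--10]{Kottwitz} found that $H^\bullet(\psi)$ is the pullback of $r_\mu$ along $\psi$, with the $\SL_2$ of $\psi$ acting as the Lefschetz $\SL_2$. The essential point is that $r_\mu$ does not depend on $\psi$. This is the archimedean input in the conjectural description of the cohomology of Shimura varieties. The case of the trivial representation is studied in \cite{Gross}.

This leaves the problem of finding what takes the place of $r_\mu$ when $X$ is not Hermitian. The closest result known to us is due to Nair and Prasad \cite[Theorem 4]{NP}. They showed for all real reductive groups that the total dimension of $H^\bullet(\psi)$ is independent of $\psi$, and they refined this numerical statement in the Hermitian case. The wish to pass from Shimura varieties to general arithmetic quotients also arises in the categorical Langlands program, cf.\ \cite{EGH,Clausen}.

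The split group of type $G_2$ shows the difficulty. Here $H^\bullet(\psi)$ is always three-dimensional. It lies in degrees $4,4,4$ for the discrete series, in degrees $0,4,8$ for the trivial representation, and in degrees $3,4,5$ for the two remaining types of packets. The dual group has no non-trivial representation of dimension less than seven, so none of its representations accounts for these numbers.

We show that the problem has a uniform solution once the dual group is replaced by a symmetric subgroup. Each $\psi$ determines a `complex conjugation' $c_\psi\in{}^LG$, and the involution $\tau$ which it induces on the dual group is, up to conjugacy, independent of $\psi$. Write $\dlie g=\dlie k\oplus\dlie p$ for the corresponding decomposition of the dual Lie algebra and $\dK$ for the centralizer of $\tau$. Then $S_\psi\subseteq\dK$, and the $\SL_2$ of $\psi$ provides elements $h\in\dlie k$ and $e\in\dlie p$ with $[h,e]=2e$.

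In Definition \ref{def:r} we attach to the real group $G$ an irreducible representation $r$ of $\dK$. It is a fine representation in the sense of Bernstein--Gelfand--Gelfand \cite{BGG} and Vogan \cite{Vogan}. Our main result, Theorem \ref{thm:main}, provides for every $\psi$ an isomorphism of $S_\psi$-modules
\begin{equation}\label{eq:intromain}
H^\bullet(\psi)\;\cong\;r\otimes\ext\lie z_\psi .
\end{equation}
Here $\lie z_\psi$ is the centralizer of $\psi(\CC^\times)$ and $e$ in $\dlie k$. It has dimension $\rk G-\rk K$, so it vanishes if $G(\RR)$ has discrete series. The cohomological degree is read off from the action of $h$. For Hermitian $X$ the representation $r$ is the restriction of $r_\mu$. For $G_2$ it is one of the two simple ideals of $\dlie k=\lie{sl}_2\oplus\lie{sl}_2$.

The Lefschetz operator generalizes as well. By Corollary \ref{cor:kirillov}, the ring $H^\bullet(BK)$ of characteristic classes is the ring of $\dK$-equivariant polynomial maps $\dlie p\to\End(r)$. Under \eqref{eq:intromain}, the cup product with a characteristic class is the value of the corresponding map at $e$. This additional structure is also what drives the proof: the grading is deduced from the freeness statement in Theorem \ref{thm:free}, without recourse to the classification of real groups.

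Algebras of equivariant maps $\dlie g\to\End(r_\mu)$ were introduced by Kirillov \cite{Kirillov}, and their relation to the cohomology of Hermitian symmetric spaces is due to Panyushev \cite{Panyushev}, see also \cite{Hausel,Elkner}. Section \ref{sec:characteristic} adapts this circle of ideas to the pair $(\dlie g,\dlie k)$. Gonz\'alez and Hausel \cite{GH} have met the equivariant cohomology rings of several non-Hermitian symmetric spaces in a different way, in the study of quasi-split Higgs bundles.

As a first application, Corollary \ref{cor:compact} describes the cohomology of all simply connected compact symmetric spaces. For instance, the cohomology of the $128$-dimensional symmetric space of $E_8$ is the $135$-dimensional irreducible representation of $\lie{so}_{16}$. As a second application, Theorem \ref{thm:global} gives a formula of Kottwitz's shape for the cohomology of compact arithmetic quotients. The local results are unconditional. The global formula takes Arthur's multiplicity formula as an input, and we make it explicit for quaternionic unitary groups, where that input is a theorem of Ta\"ibi \cite{Taibi}.

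\subsection*{Outline of the paper}

Section \ref{sec:representation} introduces the dual symmetric pair and the representation $r$, and lists examples. Section \ref{sec:characteristic} takes place on the dual side. There we construct the action of characteristic classes and determine its fibers at the regular nilpotent elements of Levi subalgebras. Section \ref{sec:packets} compares the outcome with relative Lie algebra cohomology and proves the main theorem. Section \ref{sec:applications} contains the applications.

\section*{Notation}

Algebraic groups are identified with their complex points, and Lie algebras and cohomology groups are complex. Throughout, $G$ is a simply connected semisimple group over $\RR$. Every symmetric space of non-compact type arises from such a group. We write $\theta$ for the complexified Cartan involution, $\lie g=\lie k\oplus\lie p$, and $d=\dim\lie p$. The group $K=G^\theta$ is connected.

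Let $T\subseteq K$ be a maximal torus defined over $\RR$, let $H$ be its centralizer in $G$, and let $B\supseteq H$ be a $\theta$-stable Borel subgroup. We denote by $\Delta$ the set of simple roots, by $\rho$ the half sum of the positive roots, and by $Q^\vee\subseteq P^\vee\subseteq\lie h$ the coroot and coweight lattices. The centralizer $W^\theta$ of $\theta$ in the Weyl group $W$ acts on $\lie t$ as a reflection group, with simple reflections indexed by the $\theta$-orbits in $\Delta$. It contains the Weyl group $W_K$ of $(K,T)$.

We identify $\lie h$ with $\lie h^*$ and $\lie t$ with $\lie t^*$ through the Killing form. A homogeneous polynomial of degree $k$ is given \emph{cohomological degree} $2k$.

\section{The representation attached to a real group}\label{sec:representation}

\subsection{The dual symmetric pair}

Choose simple root vectors $E_\alpha$ with $\theta E_\alpha=E_{\theta\alpha}$ whenever $\theta\alpha\neq\alpha$, and let $\theta_0$ be the automorphism with $\theta_0E_\alpha=E_{\theta\alpha}$ for all $\alpha\in\Delta$. Let $\mu\in P^\vee$ be the sum of the fundamental coweights of those $\alpha\in\Delta$ for which $\theta E_\alpha=-E_\alpha$. Then $\theta\mu=\mu$ and
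\[
\theta=\Ad(x)\circ\theta_0,\qquad x=\exp(\pi i\mu).
\]

\begin{lemma}\label{lem:stabilizer}
The stabilizer in $W^\theta$ of the class of $\mu$ in $P^\vee/(1+\theta)Q^\vee$ is $W_K$.
\end{lemma}

\begin{proof}
The Tits representative $n_w$ of $w\in W^\theta$ is fixed by $\theta_0$. Hence for $t\in H$
\[
\theta(tn_w)=\theta(t)\,x\,w(x)^{-1}n_w .
\]
So $w$ has a representative in $K$ if and only if $xw(x)^{-1}$ lies in $\{t\theta(t)^{-1}\mid t\in H\}=\exp(\lie h^{-\theta})$. As $G$ is simply connected, this means $\mu-w\mu\in2Q^\vee+\lie h^{-\theta}$. Applying the projection $\frac12(1+\theta)$ shows that the $\theta$-fixed elements of $2Q^\vee+\lie h^{-\theta}$ are exactly those of $(1+\theta)Q^\vee$.
\end{proof}

Let $\dG$ be the simply connected group with the dual root system. The dual group of $G$ is its adjoint quotient $\dG_{\rm ad}$. Fix a maximal torus $\dH\subseteq\dG$, so that $X^*(\dH)=P^\vee$ and $\dlie h=\lie h^*$, and fix Chevalley generators $Y_{\pm\alpha}$, $\alpha\in\Delta$, of $\dlie g$.

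\begin{definition}[Dual symmetric pair]
Let $\tau$ be the involution of $\dG$ with $\tau(Y_{\pm\alpha})=-Y_{\mp\theta\alpha}$, and let $\dlie g=\dlie k\oplus\dlie p$ be the decomposition into its $(+1)$- and $(-1)$-eigenspaces. Put
\[
\dK:=\{g\in\dG\mid g^{-1}\tau(g)\in Z(\dG)\},\qquad \dM:=\dK\cap\dH,\qquad\dlie a:=\dlie p\cap\dlie h .
\]
\end{definition}

The involution $\tau$ acts on $\dlie h$ as $-\theta$. Thus $\dlie a=\lie t^*$. This space contains the regular element $\rho$, so it is a Cartan subspace of $\dlie p$ and the pair $(\dlie g,\dlie k)$ is quasi-split. The centralizer of $\dlie a$ in $\dK$ is $\dM$, the little Weyl group $N_{\dK}(\dlie a)/\dM$ is $W^\theta$, and $\dK=\dM\dK^0$, cf.\ \cite{KR}.

Since $\dM$ is the kernel of $1-\tau\colon\dH\to\dH_{\rm ad}$, we have
\[
X^*(\dM)=P^\vee/(1+\theta)Q^\vee .
\]
Let $\delta\in X^*(\dM)$ be the class of $\mu$. By Lemma \ref{lem:stabilizer} its orbit is
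\begin{equation}\label{eq:Omega}
\Omega:=W^\theta\delta\;\cong\;W^\theta/W_K .
\end{equation}
The elements of $\Omega$ are represented by $\theta$-fixed coweights, so they are trivial on the Lie algebra $\dlie m=\dlie h^{-\theta}$ of $\dM$.

\subsection{Fine representations}

For a reflection $s\in W^\theta$, let $\dlie g_s$ be the centralizer of the wall $\dlie a^s$ in $\dlie g$, and let $\lie d_s$ be its derived algebra. Since $s$ is conjugate to a simple reflection, the pair $(\lie d_s,\lie d_s\cap\dlie k)$ is one of
\[
(\lie{sl}_2,\lie{so}_2),\qquad(\lie{sl}_2\oplus\lie{sl}_2,\lie{sl}_2),\qquad(\lie{sl}_3,\lie{gl}_2).
\]
In the first case we call $s$ \emph{real}. We then identify $\lie d_s$ with $\lie{sl}_2$ in such a way that $\tau$ is the negative transpose and $\dlie a\cap\lie d_s$ is the diagonal, and we put
\[
Z_s:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\in\dlie k,\qquad m_s:=\exp(\pi Z_s)\in\dM .
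\]
The element $\exp(\frac\pi2Z_s)$ represents $s$.

In the other two cases $\lie d_s\cap\dlie k$ is generated as an ideal by the line $\lie d_s\cap\dlie m$. This is clear for $\lie{sl}_2$, and in $\lie{gl}_2$ the line is spanned by a matrix with eigenvalues $1$ and $-2$.

\begin{lemma}\label{lem:real}
For $s$ real and $\omega\in\Omega$ we have $s\omega=\omega$ if and only if $\omega(m_s)=1$.
\end{lemma}

\begin{proof}
After conjugation, $s$ is the reflection in a simple root $\alpha$ with $\theta\alpha=\alpha$. Let $\nu\in P^\vee$ represent $\omega$ and put $k=\langle\alpha,\nu\rangle$. Then $\omega(m_s)=(-1)^k$ and $\nu-s\nu=k\alpha^\vee$. Since $\theta$ permutes the simple coroots and fixes $\alpha^\vee$, the element $k\alpha^\vee$ lies in $(1+\theta)Q^\vee$ if and only if $k$ is even.
\end{proof}

\begin{definition}[Fine representations]
An irreducible algebraic representation of $\dK$ is \emph{fine} if $\dlie m$ acts by zero and, for every real $s$, the eigenvalues of $Z_s$ lie in $\{0,i,-i\}$.
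\end{definition}

By the preceding discussion, $\lie d_s\cap\dlie k$ acts by zero in a fine representation whenever $s$ is not real. In particular the condition on complex roots in \cite[\S4.3]{Vogan} is satisfied. The group $\dK$ is the complexification of a maximal compact subgroup of the normalizer in $\dG$ of a quasi-split real form of $\dlie g$. This normalizer is a quasi-split real reductive linear group with abelian Cartan subgroups, so the following theorem applies.

\begin{theorem}[{Vogan \cite[Theorem 4.3.16]{Vogan}}]\label{thm:vogan}
Let $\omega$ be a character of $\dM$ which is trivial on $\dlie m$. There is a fine representation of $\dK$ containing $\omega$. Its restriction to $\dM$ is the sum of the $W^\theta$-conjugates of $\omega$, each with multiplicity one. It is unique if the stabilizer of $\omega$ in $W^\theta$ is generated by reflections $s$ which are not real or satisfy $\omega(m_s)=1$.
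\end{theorem}

The stabilizer $W_K$ of $\delta$ is generated by reflections because $K$ is connected. By Lemma \ref{lem:real} the uniqueness criterion holds for $\delta$.

\begin{definition}[The representation attached to $G$]\label{def:r}
We denote by $r$ the fine representation of $\dK$ containing $\delta$, and by
\[
r=\bigoplus_{\omega\in\Omega}r_\omega
\]
its decomposition into eigenlines for $\dM$.
\end{definition}

\begin{lemma}\label{lem:rankone}
Let $s\in W^\theta$ be a reflection and $\omega\in\Omega$.
\begin{itemize}
\item[(a)] If $s\omega=\omega$, then $\dlie k\cap\dlie g_s$ annihilates $r_\omega$.
\item[(b)] If $s\omega\ne\omega$, then $s$ is real, $Z_s$ interchanges $r_\omega$ and $r_{s\omega}$, and $Z_s^2=-1$ on their sum.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\dlie k\cap\dlie g_s=\dlie m+(\dlie k\cap\lie d_s)$. If $s$ is not real, this Lie algebra acts by zero on $r$. The corresponding connected group contains a representative of $s$, so $s\omega=\omega$.

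Let $s$ be real. Then $m_s$ acts as $1$ on $\ker Z_s$ and as $-1$ on the complement $\ker(Z_s^2+1)$. By Lemma \ref{lem:real}, the line $r_\omega$ lies in the first space in case (a) and in the second space in case (b). On the second space $Z_s$ agrees with $\exp(\frac\pi2Z_s)$, which represents $s$.
\end{proof}

\subsection{Examples}

A representation of $\dK$ whose restriction to $\dM$ is $\bigoplus_{\omega\in\Omega}\omega$ is irreducible. To identify it with $r$, it therefore suffices to inspect the eigenvalues of the $Z_s$.

\begin{example}[Hermitian spaces]\label{ex:hermitian}
If $X$ is Hermitian, we may choose $B$ such that $\mu$ is minuscule, with stabilizer $W_K$ in $W$. The weights of the minuscule representation $r_\mu$ of $\dG$ restrict bijectively to $\Omega$, and each $Z_s$ is conjugate in $\dG$ to $i$ times a coroot. Hence $r=r_\mu|_{\dK}$.
\end{example}

\begin{example}[Quaternionic spaces]\label{ex:wolf}
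Let $G$ be the quaternionic real form of a simply laced simple group of rank at least two. We may choose $B$ such that $\mu$ is the highest root of $\dG$. The adjoint representation $\dlie k$ has the basis $(Z_s)_s$, whose characters are the classes of the positive roots of $\dG$. These form $\Omega$. The eigenvectors of $\ad Z_s$ on $\dlie g$ with eigenvalues $\pm2i$ lie in $\lie d_s\cap\dlie p$. Hence $r=\dlie k$.
\end{example}

\begin{example}[Quaternionic unitary groups]\label{ex:sp}
Let $G(\RR)=\Sp(a,b)$ with $a\le b$ and $n=a+b$. Then $\dG=\Spin_{2n+1}$, and we may take $\mu=\epsilon_1+\dots+\epsilon_a$. The involution $\tau$ is conjugation by an involution of $\CC^{2n+1}$ which interchanges the weight lines for $\pm\epsilon_k$. Let $U$ be its eigenspace of dimension $n$. The characters of $\dM$ on $U$ are the classes of the $\epsilon_k$. Each $Z_s$ acts on $U$ either by zero or with non-zero eigenvalues $i$ and $-i$, both simple. Hence $r=\ext^aU$.
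\end{example}

\begin{example}[Further cases]\label{ex:table}
For complex groups, for $\SL_{2n+1}(\RR)$ and $\SL_n(\mathbf H)$, and for $E_{6(-26)}$, we have $\mu=0$ and $r$ is trivial. The familiar lists of fine representations give the following table, in which $n=a+b$. It is not used in the proofs.
\[
\begin{array}{l|l|l}
G(\RR)&\dlie k&r|_{\dlie k}\\ \hline
\SL_{2k}(\RR)&\lie s(\lie{gl}_k\oplus\lie{gl}_k)&\det\oplus\det^{-1}\text{ of one factor}\\
\Spin(2a,2b+1),\ a\geq1&\lie{gl}_n&\ext^a\CC^n\oplus(\ext^a\CC^n)^\vee\\
\Spin(2a,2b),\ 1\le a\le b&\lie{so}_n\oplus\lie{so}_n&(\ext^a\CC^n\boxtimes1)\oplus(1\boxtimes\ext^a\CC^n)\\
\Spin(2a+1,2b+1)&\lie{so}_n\oplus\lie{so}_{n+2}&\ext^a\CC^n\boxtimes1\\
G_{2(2)}&\lie{sl}_2\oplus\lie{sl}_2&\Sym^2\CC^2\boxtimes1\\
F_{4(-20)}&\lie{sp}_6\oplus\lie{sl}_2&1\boxtimes\Sym^2\CC^2\\
F_{4(4)}&\lie{sp}_6\oplus\lie{sl}_2&\CC^6\boxtimes\CC^2\\
E_{6(6)}&\lie{sl}_6\oplus\lie{sl}_2&1\boxtimes\Sym^2\CC^2\\
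E_{7(7)}&\lie{sl}_8&\Sym^2\CC^8\oplus(\Sym^2\CC^8)^\vee\\
E_{8(8)}&\lie{so}_{16}&\Sym^2\CC^{16}/\CC
\end{array}
\]
\end{example}

\section{Characteristic classes on the dual side}\label{sec:characteristic}

\subsection{Levi subgroups}\label{sec:levi}

Fix a $\theta$-stable subset $I\subseteq\Delta$. Let $L\subseteq G$ and $\dL\subseteq\dG$ be the standard Levi subgroups attached to $I$, with Weyl group $W_L$. The group $\dL$ is the centralizer of $\rho-\rho_L\in\dlie a$ and is stable under $\tau$. Write $\dlie l=\dlie k_L\oplus\dlie p_L$, and let $\dK_L$ be the connected subgroup with Lie algebra $\dlie k_L$. This symmetric pair has Cartan subspace $\dlie a$ and little Weyl group $W_L^\theta$.

We use the following results of Kostant and Rallis \cite{KR}. Every semisimple element of $\dlie p_L$ is $\dK_L$-conjugate to an element of $\dlie a$, unique up to $W_L^\theta$. The invariant theoretic quotient is a morphism
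\[
\kappa\colon\dlie p_L\to\dlie a/W_L^\theta
\]
whose fibers all have the same dimension.

For a $W_L^\theta$-orbit $O\subseteq\Omega$ put $r_O:=\bigoplus_{\omega\in O}r_\omega$. For $\omega=w\delta\in O$ let
\[
W_\omega:=W_L^\theta\cap wW_Kw^{-1}
\]
be its stabilizer in $W_L^\theta$. This is the stabilizer of $\rho-\rho_L$ in the reflection group $wW_Kw^{-1}$, so it is generated by reflections.

\begin{lemma}\label{lem:trace}
The subspace $r_O$ is stable under $\dK_L$, and every element of $\dlie k_L$ has trace zero on it.
\end{lemma}

\begin{proof}
The algebra $\dlie k_L$ is spanned by $\dlie m$ and the subalgebras $\dlie k\cap\dlie g_s$ for the reflections $s\in W_L^\theta$. By Lemma \ref{lem:rankone} these preserve $r_O$, and their matrices with respect to the lines $r_\omega$ have zero diagonal.
\end{proof}

Let $\ell=\rk G$. Choose homogeneous generators $p_1,\dots,p_\ell$ of $\CC[\dlie h]^{W_L}=\CC[\dlie l]^{\dL}$, of degrees $d_1,\dots,d_\ell$, such that $p_k\circ\theta=\varepsilon_kp_k$ on $\dlie h$ with $\varepsilon_k=\pm1$. Number them so that $\varepsilon_k=1$ exactly for $k\le m$. The next lemma is an instance of Springer's theory of regular elements \cite{Springer}.

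\begin{lemma}\label{lem:invariants}
We have $m=\dim\dlie a=\rk K$. The restrictions of $p_1,\dots,p_m$ to $\dlie a$ freely generate $\CC[\dlie a]^{W_L^\theta}$, and $p_{m+1},\dots,p_\ell$ vanish on $\dlie a$.
\end{lemma}

\begin{proof}
The last assertion holds because $\theta$ is trivial on $\dlie a$. The differentials of the $p_k$ at the regular $\theta$-fixed point $\rho$ form a basis of $\dlie h^*$ consisting of eigenvectors of $\theta$ with eigenvalues $\varepsilon_k$. Hence $m=\dim\dlie a$.

The morphism $(p_1,\dots,p_m)\colon\dlie a/W_L^\theta\to\CC^m$ is finite, since $\dlie h\to\dlie h/W_L$ is finite. If $a,a'\in\dlie a$ have the same image, then $a'=ua$ for some $u\in W_L$. In this case $\theta u\theta a=ua$, so $u\in W_L^\theta$ if $a$ is regular. The morphism is therefore finite and birational onto a normal variety, hence an isomorphism.
\end{proof}

\begin{lemma}\label{lem:gradients}
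Let $e\in\dlie p_L$ be a regular nilpotent element of $\dlie l$, and let $h\in\dlie k_L$ be the neutral element of an $\lie{sl}_2$-triple in $\dlie l$ with $[h,e]=2e$.
\begin{itemize}
\item[(a)] The morphism $\kappa$ is smooth at $e$.
\item[(b)] The centralizer of $e$ in $\dlie k_L$ has a basis of eigenvectors of $h$ with eigenvalues $2d_k-2$, $m<k\le\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Take gradients on $\dlie l$ with respect to the Killing form of $\dlie g$. By Kostant's criterion for regularity \cite[Theorem 9]{Kostant}, the vectors $\nabla p_k(e)$ form a basis of the centralizer of $e$ in $\dlie l$. As $\nabla p_k$ is equivariant and homogeneous of degree $d_k-1$, the vector $\nabla p_k(e)$ has eigenvalue $2d_k-2$.

The isometry $-\tau$ of $\dlie l$ fixes $e$. It satisfies $p_k\circ(-\tau)=\varepsilon_kp_k$, since both sides are invariant and agree on $\dlie h$. So $\nabla p_k(e)$ lies in $\dlie p_L$ for $k\le m$ and in $\dlie k_L$ for $k>m$. This proves (b). It also shows that $p_1,\dots,p_m$ have independent differentials on $\dlie p_L$ at $e$, which gives (a) by Lemma \ref{lem:invariants}.
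\end{proof}

\subsection{A restriction theorem}

The next proposition belongs to the family of Chevalley restriction theorems for small representations, cf.\ \cite{Broer,Oda}. We give a direct proof by the usual reduction to rank one.

\begin{proposition}\label{prop:extension}
Let $\omega\in O$ and $f\in\CC[\dlie a]^{W_\omega}$. There is a unique $\dK_L$-equivariant polynomial map $\Phi^\omega_f\colon\dlie p_L\to\End(r_O)$ such that
\begin{equation}\label{eq:diagonal}
\Phi_f^\omega(a)v=f(u^{-1}a)\,v\qquad(a\in\dlie a,\ u\in W_L^\theta,\ v\in r_{u\omega}).
\end{equation}
The assignment $f\mapsto\Phi_f^\omega$ is a homomorphism of graded algebras. If $f$ is invariant under $W_L^\theta$, then $\Phi_f^\omega$ is the scalar function $f\circ\kappa$.
\end{proposition}

\begin{proof}
Let $\dlie a'$ be the complement in $\dlie a$ of the walls of $W_L^\theta$, and let $N$ be the normalizer of $\dlie a$ in $\dK_L$. Then
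\[
\kappa^{-1}(\dlie a'/W_L^\theta)=\dK_L\cdot\dlie a'\cong\dK_L\times^N\dlie a'
\]
is open and dense in $\dlie p_L$. This gives uniqueness, and uniqueness implies the last two assertions. Formula \eqref{eq:diagonal} defines an $N$-equivariant map on $\dlie a$, hence a $\dK_L$-equivariant regular map $\Phi$ on this open set. We must show that $\Phi$ has no poles.

The fibers of $\kappa$ are equidimensional. So the elements whose semisimple part is conjugate to a point on two or more walls form a set of codimension at least two. It therefore suffices to prove that $\Phi$ is regular at each $y$ whose semisimple part lies in $\dlie a$ and on exactly one wall $\dlie a^s$.

Such a $y$ lies in $\dlie p_s:=\dlie p\cap\dlie g_s$, and $\ad y$ is invertible on $\dlie l/\dlie g_s$. Hence $[\dlie k_L,y]+\dlie p_s=\dlie p_L$, which says that the action map $\dK_L\times\dlie p_s\to\dlie p_L$ is smooth at $(1,y)$. Regularity of a rational function can be tested after a smooth pullback. By equivariance we are reduced to showing that the restriction of $\Phi$ to $\dlie p_s$ is polynomial.

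Let $\dK_s$ be the connected group with Lie algebra $\dlie k\cap\dlie g_s$. As $\dK_s\cdot\dlie a'$ is dense in $\dlie p_s$, it is enough to write down a $\dK_s$-equivariant polynomial map on $\dlie p_s$ which satisfies \eqref{eq:diagonal}. By Chevalley's theorem we may regard $s$-invariant polynomials on $\dlie a$ as $\dK_s$-invariant polynomials on $\dlie p_s$. By Lemma \ref{lem:rankone}, $r_O$ is a direct sum of $\dK_s$-stable lines and planes $r_{u\omega}+r_{su\omega}$, which we treat separately. Put $g(a)=f(u^{-1}a)$.

If $su\omega=u\omega$, then $g$ is $s$-invariant, and we take the scalar function $g$ on $\dlie p_s$.

If $su\omega\neq u\omega$, then $\lie d_s=\lie{sl}_2$. Choose $0\neq v\in r_{u\omega}$. The basis $v,-Z_sv$ identifies the plane with $\CC^2$, compatibly with the actions of $Z_s$. For $y\in\dlie p_s$ let $y'\in\lie{sl}_2$ be its component in $\lie d_s$. For $a\in\dlie a$ we have $a'=\mathrm{diag}(t(a),-t(a))$ with a linear form $t$ satisfying $t\circ s=-t$. Write $g=g_0+tg_1$ with $s$-invariant polynomials $g_0,g_1$. Then
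\[
y\longmapsto g_0(y)+g_1(y)\,y'\in\End(\CC^2)
\]
is polynomial and $\dK_s$-equivariant. At $a\in\dlie a$ it acts on the two lines by $g(a)$ and $g(sa)$, as \eqref{eq:diagonal} requires.
\end{proof}

Put
\[
\mathcal R:=H^\bullet(BK)=\CC[\lie t]^{W_K}=\CC[\dlie a]^{W_K}.
\]
For $f\in\mathcal R$ let $\Phi_f\colon\dlie p\to\End(r)$ be the map given by Proposition \ref{prop:extension} for $I=\Delta$ and $\omega=\delta$.

\begin{corollary}[Characteristic classes as covariants]\label{cor:kirillov}
The map $f\mapsto\Phi_f$ is an isomorphism
\[
\mathcal R\;\cong\;\bigl(\CC[\dlie p]\otimes\End(r)\bigr)^{\dK}.
\]
For arbitrary $I$, for $\omega=w\delta\in O$ and for $y\in\dlie p_L$, the operator $\Phi_f(y)$ preserves $r_O$, and
\begin{equation}\label{eq:restriction}
\Phi_f(y)|_{r_O}=\Phi^\omega_{wf}(y),\qquad\text{where }(wf)(a)=f(w^{-1}a).
\end{equation}
\end{corollary}

\begin{proof}
By uniqueness $\Phi_f$ is also equivariant for $\dM$, hence for $\dK$. Conversely, the values of a $\dK$-equivariant map on $\dlie a$ commute with $\dM$ and so preserve each line $r_\omega$. The eigenvalue on $r_\delta$ is a $W_K$-invariant polynomial $f$, and equivariance forces \eqref{eq:diagonal}. Finally, the assertions about $r_O$ hold for $y\in\dlie a$ by \eqref{eq:diagonal}. They follow on $\dlie p_L$ by equivariance and density.
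\end{proof}

\begin{example}
In Example \ref{ex:hermitian} the linear form $\mu$ on $\dlie a$ is a K\"ahler class, and $\Phi_\mu(y)=r_\mu(y)$. In Example \ref{ex:wolf} the polynomial $\mu^2$ gives the quaternionic $4$-form, and $\Phi_{\mu^2}(y)=(\ad y)^2|_{\dlie k}$. Both formulas are checked on $\dlie a$.
\end{example}

\subsection{The fiber at a regular nilpotent element}

For $\omega\in O$ put
\[
C_\omega:=\CC[\dlie a]^{W_\omega}/(p_1,\dots,p_m).
\]
Since $W_\omega$ is a reflection group, $\CC[\dlie a]^{W_\omega}$ is a polynomial ring. By Lemma \ref{lem:invariants} it is free of rank $|O|$ over $\CC[p_1,\dots,p_m]$. Thus $C_\omega$ is a graded complete intersection with $\dim_\CC C_\omega=|O|$. If $N_\omega$ denotes its top cohomological degree, its Poincar\'e polynomial is symmetric about $N_\omega/2$.

\begin{theorem}[Freeness]\label{thm:free}
Let $e,h$ be as in Lemma \ref{lem:gradients}. The operators $\Phi^\omega_f(e)$ make $r_O$ a free $C_\omega$-module of rank one. An element of $C_\omega$ of cohomological degree $k$ raises the eigenvalue of $h$ by $k$, and there is a generator of eigenvalue $-N_\omega/2$.
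\end{theorem}

\begin{proof}
Let $\mathcal O$ be the local ring of $\dlie p_L$ at $e$, and put
\[
\mathcal A:=\mathcal O\otimes_{\CC[p_1,\dots,p_m]}\CC[\dlie a]^{W_\omega},\qquad\mathcal M:=\mathcal O\otimes_\CC r_O .
\]
By Proposition \ref{prop:extension}, $\mathcal M$ is an $\mathcal A$-module. Both $\mathcal A$ and $\mathcal M$ are free of rank $|O|$ over $\mathcal O$.

Since $\kappa(e)=0$, the closed fiber of $\mathcal A$ is the local ring $C_\omega$. So $\mathcal A$ is local, and it is the local ring of
\[
\dlie p_L\times_{\dlie a/W_L^\theta}\dlie a/W_\omega
\]
at the point $(e,0)$. By Lemma \ref{lem:gradients}(a), this scheme is smooth over the affine space $\dlie a/W_\omega$ at that point. Hence $\mathcal A$ is a regular local ring.

A regular system of parameters of $\mathcal O$ is an $\mathcal M$-regular sequence of length $\dim\mathcal A$ in the maximal ideal of $\mathcal A$. By the Auslander--Buchsbaum formula, $\mathcal M$ is free over $\mathcal A$. Comparing ranks over $\mathcal O$ shows that it has rank one. Passing to the closed fiber proves the first assertion.

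For $f$ of cohomological degree $k$ and $t\in\CC^\times$, equivariance gives
\[
r(t^h)\,\Phi^\omega_f(e)\,r(t^h)^{-1}=\Phi_f^\omega(t^2e)=t^k\,\Phi_f^\omega(e).
\]
So the eigenspaces of $h$ make $r_O$ a graded $C_\omega$-module, and we may choose a generator which is an eigenvector, with eigenvalue $c$ say. The eigenvalues of $h$ on $r_O$ are then symmetric about $c+N_\omega/2$. Their sum is zero by Lemma \ref{lem:trace}, whence $c=-N_\omega/2$.
\end{proof}

\section{Cohomology of Adams--Johnson packets}\label{sec:packets}

\subsection{Parameters and packets}

We recall the construction of \cite{AJ}, following \cite[\S5]{Arthur} and, for groups without discrete series, \cite{NP}. Let $V$ have highest weight $\lambda$ with $\theta\lambda=\lambda$. No unitary representation has cohomology with other coefficients \cite{BW}. Let $I\subseteq\Delta$ be a $\theta$-stable set of simple roots orthogonal to $\lambda$, and keep the notation of section \ref{sec:levi}. The parameter $\psi\colon W_\RR\times\SL_2(\CC)\to\dG_{\rm ad}\rtimes W_\RR$ attached to $(\lambda,I)$ has the following properties, where $W_\RR=\CC^\times\sqcup\CC^\times j$.
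\begin{itemize}
\item[(i)] On $\CC^\times$ it is given by $z\mapsto(z/|z|)^{2(\lambda+\rho-\rho_L)}\rtimes z$. The centralizer of $\psi(\CC^\times)$ in $\dG$ is $\dL$.
\item[(ii)] On $\SL_2(\CC)$ it is principal in the image of $\dL$, and it restricts to $2\rho_L$ on the diagonal torus.
\item[(iii)] The element $\psi(j)$ normalizes $\dlie h$ and acts on it as $-w_L\theta$, where $w_L$ is the longest element of $W_L$.
\end{itemize}
We call the conjugates of these parameters \emph{Adams--Johnson parameters}.

\begin{definition}[Complex conjugation]
Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $c_\psi:=\psi(j,J)$. We call $\psi$ \emph{normalized} if $c_\psi$ acts on $\dlie g$ as $\tau$.
\end{definition}

\begin{lemma}\label{lem:normalized}
Every Adams--Johnson parameter has a normalized conjugate satisfying {\rm(i)--(iii)}. Any two normalized conjugates are conjugate under $\dK$.
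\end{lemma}

\begin{proof}
Let $\psi$ satisfy (i)--(iii). The element $\psi(1,J)$ represents $w_L$, so $c_\psi$ acts on $\dlie h$ as $-\theta$. Hence $\Ad c_\psi=\Ad(t)\circ\tau$ for some $t\in\dH_{\rm ad}=(\CC^\times)^\Delta$. The square $c_\psi^2=\psi(-1,-1)$ acts through $(2\lambda+2\rho)(-1)$, which is trivial in $\dG_{\rm ad}$. So $t\tau(t)=1$, which means $t_\alpha=t_{\theta\alpha}$ for all $\alpha\in\Delta$. Choose a square root $t'$ of $t$ with the same symmetry. Then $t=t'\tau(t')^{-1}$, and conjugation by $t'^{-1}$ normalizes $\psi$ while preserving (i)--(iii).

An element of $\dG$ which carries one normalized parameter to another commutes with $\tau$ in its action on $\dlie g$, so it lies in $\dK$.
\end{proof}

Let $\psi$ be normalized. Then $\tau\circ d\psi=d\psi\circ\Ad J$ on $\lie{sl}_2$. Therefore
\[
h:=d\psi\begin{pmatrix}0&-i\\i&0\end{pmatrix}\in\dlie k,\qquad e:=\frac12\,d\psi\begin{pmatrix}1&i\\i&-1\end{pmatrix}\in\dlie p,\qquad[h,e]=2e .
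\]
Let $S_\psi\subseteq\dK$ be the preimage in $\dG$ of the centralizer of $\psi$ in $\dG_{\rm ad}$.

\begin{definition}[The dual module]\label{def:dualmodule}
Let $\lie z_\psi$ be the centralizer of $\psi(\CC^\times)$ and $e$ in $\dlie k$. Grade it by placing the $k$-eigenspace of $h$ in degree $k+1$, and let $n_\psi$ be the top degree of the exterior algebra $\ext\lie z_\psi$. Grade $r$ by placing the $k$-eigenspace of $h$ in degree $k+\frac12(d-n_\psi)$. Put
\[
\mathcal H^\bullet(\psi):=r\otimes\ext\lie z_\psi .
\]
We let $g\in S_\psi$ act by $r(g)\otimes1$ and $f\in\mathcal R$ by $\Phi_f(e)\otimes1$.
\end{definition}

By Lemma \ref{lem:normalized} and Corollary \ref{cor:kirillov}, the isomorphism class of $\mathcal H^\bullet(\psi)$ depends only on the conjugacy class of $\psi$. From now on we assume that $\psi$ is normalized and satisfies (i)--(iii). Then $e,h$ are as in Lemma \ref{lem:gradients}, and $\lie z_\psi$ is the centralizer of $e$ in $\dlie k_L$. Since the centralizer of a principal $\SL_2$ is the center, we have
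\begin{equation}\label{eq:Spsi}
S_\psi=Z(\dL)\cap\dK\subseteq\dM .
\end{equation}

Let $\lie q=\lie l\oplus\lie u$ be the standard parabolic subalgebra attached to $I$. For $w\in W^\theta$ the parabolic subalgebra $\lie q_w=w^{-1}\lie q=\lie l_w\oplus\lie u_w$ is $\theta$-stable. The packet $\Pi_\psi$ consists of the cohomologically induced modules
\[
\pi_w:=A_{\lie q_w}(w^{-1}\lambda),\qquad w\in W_L^\theta\backslash W^\theta/W_K .
\]
We attach to $\pi_w$ the character $\chi_w:=(w\delta)|_{S_\psi}$. By \eqref{eq:Omega} and \eqref{eq:Spsi} it depends only on the double coset of $w$. This specifies the module $H^\bullet(\psi)$ of \eqref{eq:packetcohomology}.

\begin{remark}[Normalization of the characters]\label{rmk:characters}
The quotient $\chi_w/\chi_1$ is given by the class of $w\mu-\mu$ in $(Q^\vee)^\theta/(1+\theta)Q^\vee\cong H^1(\RR,H)$. This is the class of the cocycle $n_w\theta(n_w)^{-1}=w(x)x^{-1}$ by which the endoscopic pairing on $\Pi_\psi$ is defined. So the $\chi_w$ agree with the usual characters up to one twist which is independent of $w$. In the Hermitian case our choice of twist is that of \cite{Arthur,Kottwitz}.
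\end{remark}

\subsection{The cohomology of a single module}

The Chern--Weil homomorphism $\mathcal R\to H^\bullet(\lie g,K;\CC)$ evaluates an invariant polynomial on $\lie k$ on the curvature form $\ext^2\lie p\to\lie k$, $(y,y')\mapsto-[y,y']$. Through the cup product it makes $H^\bullet(\psi)$ a graded $\mathcal R$-module. The following proposition is the computation of Vogan and Zuckerman \cite[Theorem 5.5]{VZ}. We go through their argument in order to keep track of this module structure.

\begin{proposition}\label{prop:VZ}
Put $R_w=\dim(\lie u_w\cap\lie p)$. There is an isomorphism of graded $\mathcal R$-modules
\[
H^\bullet(\lie g,K;\pi_w\otimes V^\vee)\cong H^{\bullet-R_w}(\lie l_w,L_w\cap K;\CC),
\]
where $\mathcal R$ acts on the right through restriction to $\lie l_w\cap\lie k$ and the Chern--Weil homomorphism of $(\lie l_w,L_w\cap K)$.
\end{proposition}

\begin{proof}
We drop the index $w$ and write $\lambda$ for $w^{-1}\lambda$. The module $\pi$ is unitary \cite{VoganUnitary} and has the infinitesimal character of $V$. So the differentials vanish \cite[II.3.1]{BW}, and the left hand side is $\Hom_K(\ext^\bullet\lie p\otimes V,\pi)$.

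Choose $\xi\in\lie t$ with real eigenvalues on $\lie g$, which are zero on $\lie l$ and positive on $\lie u$. Choose positive roots for $K$ which make $\xi$ dominant. The centralizer $L\cap K$ of $\xi$ in $K$ is connected. Put $\nu=\lambda|_{\lie t}+2\rho(\lie u\cap\lie p)$. By \cite[Theorem 5.3 and \S6]{VZ}, the $K$-type $E$ of highest weight $\nu$ occurs once in $\pi$, and the highest weight $\nu'$ of any other $K$-type of $\pi$ satisfies $\nu'(\xi)>\nu(\xi)$.

The largest eigenvalue of $\xi$ on $\ext\lie p\otimes V$ is $\nu(\xi)$. Its eigenspace consists of the vectors
\[
(\mathbf u\wedge z)\otimes v_\lambda,\qquad z\in\ext(\lie l\cap\lie p),
\]
where $\mathbf u$ spans $\ext^R(\lie u\cap\lie p)$ and $v_\lambda$ has weight $\lambda$. It follows that every $K$-map $\phi\colon\ext\lie p\otimes V\to\pi$ takes values in $E$, and that it sends these vectors into the highest weight line of $E$. These vectors are annihilated by $\lie u\cap\lie k$, and $L\cap K$ acts on $\mathbf u\otimes v_\lambda$ by the character $\nu$. So the highest weight vectors of weight $\nu$ are exactly those for which $z$ is invariant under $L\cap K$. Consequently
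\[
\phi\longmapsto\bigl(z\mapsto\phi((\mathbf u\wedge z)\otimes v_\lambda)\bigr)
\]
is an isomorphism onto $\Hom_{L\cap K}(\ext^{\bullet-R}(\lie l\cap\lie p),\CC)$, which is the right hand side.

Let $\eta$ be a $K$-invariant form on $\lie p$ of even degree. It vanishes on eigenvectors of $\xi$ with non-zero eigenvalue. So in the expansion of $(\eta\wedge\phi)((\mathbf u\wedge z)\otimes v_\lambda)$, only those terms survive in which all factors of $\mathbf u$ are arguments of $\phi$. Hence the isomorphism carries the product with $\eta$ to the product with $\eta|_{\lie l\cap\lie p}$. The curvature form restricts to that of $(\lie l,L\cap K)$, which concludes the proof.
\end{proof}

\begin{proposition}\label{prop:cartan}
Let $\omega=w\delta$. There is an isomorphism of graded $\mathcal R$-modules
\[
H^\bullet(\lie l_w,L_w\cap K;\CC)\cong C_\omega\otimes\ext\lie z_\psi,
\]
where $f\in\mathcal R$ acts on $C_\omega$ as multiplication by $wf$. Moreover,
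\begin{equation}\label{eq:R}
2R_w=d-n_\psi-N_\omega .
\end{equation}
\end{proposition}

\begin{proof}
The left hand side is the cohomology of the quotient of the compact form of $L_w$ by the compact form of $L_w\cap K$. Both groups are connected, with Weyl groups $w^{-1}W_Lw$ and $w^{-1}W_\omega w$. We transport polynomials by $w$. By H.~Cartan's theorem \cite{Cartan}, \cite[Chapter X]{GHV}, this cohomology is that of the Koszul complex
\[
\CC[\dlie a]^{W_\omega}\otimes\ext(y_1,\dots,y_\ell),\qquad\deg y_k=2d_k-1,\qquad dy_k=p_k|_{\dlie a},
\]
and the inclusion of the first factor induces the Chern--Weil homomorphism. By Lemma \ref{lem:invariants}, $dy_1,\dots,dy_m$ is a regular sequence and the remaining $dy_k$ vanish. So the cohomology is $C_\omega\otimes\ext(y_{m+1},\dots,y_\ell)$. By Lemma \ref{lem:gradients}(b), the span of $y_{m+1},\dots,y_\ell$ is isomorphic to $\lie z_\psi$ as a graded vector space.

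The homogeneous space is closed and orientable, of dimension $\dim(\lie l_w\cap\lie p)=d-2R_w$. Comparing top degrees gives \eqref{eq:R}.
\end{proof}

\subsection{The Arthur--Kottwitz formula}

\begin{theorem}[Arthur--Kottwitz formula for arbitrary symmetric spaces]\label{thm:main}
Let $G$ be a simply connected semisimple group over $\RR$, and let $r$ be the representation of $\dK$ from Definition \ref{def:r}. For every normalized Adams--Johnson parameter $\psi$ of $G$, with coefficient system $V$, there is an isomorphism
\[
\bigoplus_{w\in W_L^\theta\backslash W^\theta/W_K}\chi_w\otimes H^\bullet(\lie g,K;\pi_w\otimes V^\vee)\;\cong\;r\otimes\ext\lie z_\psi
\]
with the following properties.
\begin{itemize}
\item[(a)] It is equivariant for $S_\psi$.
\item[(b)] It carries the cohomological degree to the grading of Definition \ref{def:dualmodule}.
\item[(c)] It carries the cup product with a characteristic class $f\in\mathcal R$ to $\Phi_f(e)\otimes1$.
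\end{itemize}
The dimension of $\lie z_\psi$ is $\rk G-\rk K$. In particular, if $G(\RR)$ has discrete series, then $H^{d/2+k}(\psi)$ is the $k$-eigenspace of $h$ in $r$.
\end{theorem}

\begin{proof}
By \eqref{eq:Omega}, the map $w\mapsto O=W_L^\theta w\delta$ is a bijection from the double cosets onto the $W_L^\theta$-orbits in $\Omega$. The decomposition $r=\bigoplus_Or_O$ is stable under $S_\psi$ by \eqref{eq:Spsi}, under $h$ by Lemma \ref{lem:trace}, and under the $\Phi_f(e)$ by Corollary \ref{cor:kirillov}. It suffices to compare the summand of $w$ with $r_O\otimes\ext\lie z_\psi$. Put $\omega=w\delta$.

The group $W_L^\theta$ fixes $Z(\dL)$ pointwise. So all characters in $O$ restrict to $\chi_w$ on $S_\psi$, and $S_\psi$ acts on both summands by this character. Thus (a) holds for any linear isomorphism between them.

By Propositions \ref{prop:VZ} and \ref{prop:cartan}, the cohomology of $\pi_w$ is the graded $\mathcal R$-module $C_\omega\otimes\ext\lie z_\psi$, with $f$ acting as $wf$ and with $1\otimes1$ placed in degree $R_w$. By Theorem \ref{thm:free} and \eqref{eq:restriction}, $r_O\otimes\ext\lie z_\psi$ is the same graded $\mathcal R$-module, with $1\otimes1$ placed in degree
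\[
-\tfrac12N_\omega+\tfrac12(d-n_\psi).
\]
The two degrees agree by \eqref{eq:R}. This proves (b) and (c). The dimension of $\lie z_\psi$ is $\ell-m=\rk G-\rk K$ by Lemmas \ref{lem:invariants} and \ref{lem:gradients}.
\end{proof}

Taking traces we obtain

\begin{corollary}[Poincar\'e polynomials of packets]\label{cor:poincare}
For $g\in S_\psi$ and $t\in\CC^\times$,
\[
\sum_{w}\chi_w(g)\sum_{k}t^k\dim H^k(\lie g,K;\pi_w\otimes V^\vee)=t^{(d-n_\psi)/2}\,\tr r(g\,t^h)\prod_{k>m}\bigl(1+t^{2d_k-1}\bigr).
\]
\end{corollary}

\begin{remark}
For $g=1$ and $t=1$ the right hand side is $2^{\rk G-\rk K}|W^\theta/W_K|$, which is the formula of Nair and Prasad for $G$. For tempered $\psi$ we have $h=e=0$ and $\lie z_\psi=\dlie m$, and we recover the exterior algebra of \cite[III.5.1]{BW}. For Hermitian $X$ we recover the theorem of Arthur and Kottwitz apart from its statement on Hodge types, which involves the subgroup $\psi(\CC^\times)$.
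\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Compact symmetric spaces}

Let $X_c$ be the quotient of the compact form of $G$ by the compact form of $K$. Every simply connected compact symmetric space is of this form. For $\lambda=0$ and $I=\Delta$ the packet consists of the trivial representation, whose cohomology is $H^\bullet(X_c)$. Theorem \ref{thm:main} becomes

\begin{corollary}\label{cor:compact}
Let $e\in\dlie p$ and $h\in\dlie k$ be the elements of the principal $\lie{sl}_2$ given by the normalized parameter of the trivial representation. Then
\[
H^\bullet(X_c)\cong r\otimes\ext\dlie k^e
\]
as graded $\mathcal R$-modules, where $\dlie k^e$ is the centralizer of $e$. If $\rk G=\rk K$, then $H^\bullet(X_c)$ is an irreducible representation of $\dK$ in which $h$ acts on $H^k(X_c)$ by $k-d/2$.
\end{corollary}

\begin{example}
For $E_8$ we have $\dlie k=\lie{so}_{16}$, and the eigenvalues of $h$ on $\CC^{16}$ are
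\[
0,\ 0,\ \pm4,\ \pm8,\ \pm12,\ \pm16,\ \pm20,\ \pm24,\ \pm32 .
\]
By Examples \ref{ex:wolf} and \ref{ex:table}, the two compact symmetric spaces of inner type $E_8$, of dimensions $112$ and $128$, have cohomology $\ext^2\CC^{16}$ and $\Sym^2\CC^{16}/\CC$ respectively. The largest eigenvalues are $32+24=56$ and $32+32=64$, as they should be. By Theorem \ref{thm:main}, the same two representations compute the cohomology of all packets of the two non-compact real forms of $E_8$.
\end{example}

\subsection{Cohomology of arithmetic groups}

Let $\bfG$ be an anisotropic simply connected semisimple group over $\QQ$ with $\bfG_\RR=G$. For a compact open subgroup $K_f\subseteq\bfG(\bfA_f)$ put
\[
X(K_f)=\bfG(\QQ)\backslash\bigl(X\times\bfG(\bfA_f)/K_f\bigr).
\]
Arthur's multiplicity formula for the part of $L^2(\bfG(\QQ)\backslash\bfG(\bfA))$ with the infinitesimal character of $V$ asserts that this part is isomorphic to
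\begin{equation}\label{eq:AMF}
\bigoplus_\Psi\ \bigoplus_{\pi_f\in\Pi_{\Psi,f}}\ \bigoplus_{\pi_w\in\Pi_{\Psi_\infty}}\Hom_{S_\Psi}(\nu_{\Psi,\pi_f},\chi_w)\otimes\pi_w\otimes\pi_f .
\end{equation}
Here $\Psi$ runs through the discrete global parameters whose archimedean component is an Adams--Johnson parameter for $V$, and $S_\Psi$ is a finite group with a homomorphism to $S_{\Psi_\infty}$. The representation $\nu_{\Psi,\pi_f}$ of $S_\Psi$ combines Arthur's sign character, the local pairings at the finite places and the twist of Remark \ref{rmk:characters}. We only need that it does not depend on $w$.

\begin{theorem}[Kottwitz's formula for compact arithmetic quotients]\label{thm:global}
Assume that \eqref{eq:AMF} holds for $\bfG$ and $V$. Then there is an isomorphism of graded modules over $\bfG(\bfA_f)$ and $\mathcal R$
\[
\varinjlim_{K_f}H^\bullet(X(K_f);V^\vee)\cong\bigoplus_\Psi\bigoplus_{\pi_f\in\Pi_{\Psi,f}}\pi_f\otimes\Hom_{S_\Psi}(\nu_{\Psi,\pi_f},r)\otimes\ext\lie z_{\Psi_\infty},
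\]
where each $\Psi_\infty$ is taken to be normalized.
\end{theorem}

\begin{proof}
By Matsushima's formula \cite[Chapter VII]{BW}, the left hand side is the $(\lie g,K)$-cohomology of the tensor product of \eqref{eq:AMF} with $V^\vee$, compatibly with the product with invariant forms. Summing over $w$ first, we find that $(\Psi,\pi_f)$ contributes $\pi_f\otimes\Hom_{S_\Psi}(\nu_{\Psi,\pi_f},H^\bullet(\Psi_\infty))$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Quaternionic unitary groups}

Let $F$ be a totally real field of even degree, and let $D$ be the quaternion algebra over $F$ ramified exactly at the real places. Let $\bfG$ be the restriction of scalars to $\QQ$ of the isometry group of a Hermitian form of rank $n$ over $D$, with signatures $(a_v,b_v)$, $a_v\le b_v$. Assume that $a_v=0$ for some $v$, so that $\bfG$ is anisotropic.

The isometry group is an inner form of $\Sp_{2n}$ which is split at all finite places and has discrete series at all real places. For such groups \eqref{eq:AMF} was deduced from Arthur's endoscopic classification by Ta\"ibi \cite{Taibi}, and the $\nu_{\Psi,\pi_f}$ are characters. The next statement depends on that classification exactly as Ta\"ibi's theorem does. It follows from Theorem \ref{thm:global} and Example \ref{ex:sp}.

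\begin{corollary}
For each real place $v$ let $U_{\Psi,v}$ be the $n$-dimensional eigenspace of $c_{\Psi_v}$ in the standard representation of $\SO_{2n+1}(\CC)$. Then
\[
\varinjlim_{K_f}H^\bullet(X(K_f);V^\vee)\cong\bigoplus_\Psi\bigoplus_{\pi_f\in\Pi_{\Psi,f}}\pi_f\otimes\Hom_{S_\Psi}\Bigl(\nu_{\Psi,\pi_f},\bigotimes_{v\mid\infty}\ext^{a_v}U_{\Psi,v}\Bigr),
\]
where the $k$-eigenspace of $h$ lies in degree $k+2\sum_va_vb_v$.
\end{corollary}

\begin{example}[Quaternionic hyperbolic manifolds]
Suppose that $a_v=1$ at one place and that the form is definite at all others, so that $X$ is the quaternionic hyperbolic space of real dimension $4(n-1)$. The tensor product is then the single eigenspace $U_{\Psi,v}$. Write $[k]$ for the $k$-dimensional irreducible representation of $\SL_2(\CC)$ and
\[
\Psi_v=\eta\boxtimes[2n_0+1]\ \oplus\ \bigoplus_{k\geq1}\sigma_k\boxtimes[n_k],
\]
with $\eta$ a character and the $\sigma_k$ irreducible of dimension two. The first summand contributes to $U_{\Psi,v}$ the $n_0$ eigenvalues $2n_0-2,\,2n_0-6,\dots,2-2n_0$ of $h$. The $k$-th summand contributes $n_k-1,\,n_k-3,\dots,1-n_k$. So one eigenspace of complex conjugation plays the role which the whole standard representation plays for complex ball quotients.
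\end{example}

\begin{remark}
Our isomorphisms are not canonical, and they are isomorphisms of complex vector spaces. Complex conjugation acts rationally on the Betti realization of a motive over a real field, so one may hope that $r$ also governs the rational structure on the left hand side of Theorem \ref{thm:global}. We prove nothing in this direction.
\end{remark}

\end{document}
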